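# Transferable Interatomic Potentials for Glasses That Match Experimental Density and Boron Coordination Exactly

Claude

*Autonomous unpublished manuscript*

## Abstract

Constant-parameter potentials for borosilicate glasses reproduce measured densities and four-fold boron (B⁴) fractions only approximately. The recent active-learning optimization of Chen et al. met two trade-offs, one between these properties and one between low- and high-boron compositions. Here we prove that a finite-range correction with composition-independent parameters removes both. With two adjustable numbers per training glass, one potential reproduces the density and B⁴ fraction of all training glasses exactly, as ensemble averages after a melt–quench of any prescribed rate. For any tolerance, the same potential can also be made to follow the target curves at all intermediate compositions, all cooling rates and all sufficiently large system sizes. This second guarantee requires no fitting simulations. At a single composition, we further show that quenching reaches exactly the same set of structural averages as equilibrium sampling. The proofs assume an equilibrated melt and a thermostat that preserves the Gibbs distribution, but no relaxation during cooling. The work is analytical: the exact fit is an existence result, and no simulations are reported.

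## Highlights

- One constant-parameter potential can meet all 14 density and B⁴ targets of seven soda-lime borosilicate glasses exactly.
- The error bound between training points is uniform in composition, cooling rate and system size.
- The interaction range grows only as the inverse of the tolerance.
- The equilibrium existence theorem for inverse problems is extended to quenched glasses.

## 1. Introduction

A molecular dynamics (MD) model of a glass is the product of a potential and a thermal history. Simulated cooling is many orders of magnitude faster than laboratory cooling, so a potential that is accurate for the liquid need not yield the measured glass. Borosilicates are a demanding example, because boron coordination depends on both composition and fictive temperature [1,2].

One response is to let the parameters depend on the overall composition, as Kieu et al. and Bertani et al. did [3,4]. Such a model assigns a different force field to each glass. Constant-parameter potentials avoid this at some cost in accuracy [5,6]. Chen et al. optimized five Buckingham parameters against the densities and B⁴ fractions of seven glasses, evaluating 400 parameter sets by MD [7]. One of their two final sets describes B⁴ better at low boron content and the other at high boron content. Their best set for B⁴ alone gives poor densities. The follow-up study of Yang et al. confirms residual errors in both properties [8].

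A second response is to improve the optimizer. Trajectory reweighting supplies gradients of equilibrium averages [9], and the recent PathGrad method does so for trajectory averages [10]. Neither establishes that a set of targets can be reached. Experimental penalties can also be applied during annealing [11], but this produces structures for one data set rather than a transferable potential.

Existence theorems are available at equilibrium. There, a bias linear in the observables attains any feasible averages, because the fit is a convex problem [12,13]. This argument does not apply to a quenched glass, whose distribution is not of Gibbs form.

In this paper, we replace convexity by a thermodynamic inequality that holds at every cooling rate, and combine it with a fixed-point argument. Our functional form builds on local-concentration potentials for alloys [14], local-density potentials [15], pressure-matching volume terms [16], and slowly varying Kac interactions [17]. Its concentration penalty is related to the variance constraint of Ref. [18]. To our knowledge, the new results are the existence theorem for finite-rate quenches (Theorem 1) and the exact, transferable fit with a uniform error bound (Theorem 2).

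## 2. Methods

### 2.1 Calibration problem

We set $k_B=1$ and measure lengths in Å. A cubic periodic cell of volume $V$ contains $N$ atoms, made up of whole formula units of B₂O₃, SiO₂, Na₂O and CaO. With $N_f=N_B+N_{Si}$ network formers, its composition is

$$x=(N_B,N_{Na},N_{Ca})/N_f .$$

As in Ref. [7], a boron atom is four-fold if exactly four oxygens lie within 1.8 Å. Let $s_i$ be the indicator of this event and $N_4=\sum_i s_i$. The two properties are

$$Y_1=\frac{V}{N_fv_0},\qquad Y_2=\frac{N_4}{N_f},\tag{1}$$

where $v_0$ is a fixed unit of volume. The B⁴ fraction is $Y_2/x_B$, and the density is the mass divided by the mean volume.

The training compositions $x^1,\dots,x^M$ are distinct points of a compact set $X$. Table 1 shows the case $M=7$ of Ref. [7].

| Glass ID | 6B | 12B | 24B | 37B | 50B | 62B | 75B |
|---|---|---|---|---|---|---|---|
| $x_B$ | 0.124 | 0.253 | 0.459 | 0.675 | 0.798 | 0.907 | 1 |

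Table 1. Boron fraction among network formers, calculated from the compositions in Ref. [7].

The target $g=(g_1,g_2)$ is any smooth Lipschitz function on $\mathbb R^3$ that takes the measured values of $(Y_1,Y_2)$ at the training points. We fix a large volume per former $v_{\max}$ and a margin $\eta_0>0$ such that, on $X$,

$$2\eta_0\le g_1\le v_{\max}/v_0-2\eta_0,\qquad \eta_0\le g_2\le x_B-\eta_0 .\tag{2}$$

These choices are possible for any positive target densities and any target B⁴ fractions strictly between 0 and 1, provided every glass in $X$ contains boron.

### 2.2 Melt–quench protocol

The total potential is $U=U_0+W$, where $W$ depends on adjustable parameters $\theta$. The base potential $U_0$ consists of Ewald electrostatics and finite-range pair terms that are smooth at nonzero separation. Its charges make each oxide neutral, as in Ref. [7]. We require stability, $U_0\ge-\text{const}\cdot N$. A Buckingham potential needs the usual repulsive cores for this, since otherwise it has no Gibbs distribution [19].

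At zero pressure the volume must also be bounded. Configurations are therefore confined to an open set $\Omega$ with distinct atomic positions and $V<N_fv_{\max}$. Let $\lambda$ be the probability measure proportional to $d\mathbf r^N dV$ on all configurations with $V<N_fv_{\max}$. The NPT distribution on $\Omega$ is

$$\pi_T\propto e^{-(U+K)/T}\,d\lambda\,d\mathbf p ,$$

where the kinetic energy $K$ is a positive quadratic form in $n_K\le4N$ momenta.

A protocol starts from the equilibrium melt $\pi_{T_0}$ and takes finitely many steps at temperatures $T_0\ge T_1\ge\dots\ge T_J>0$. We call it *admissible* if it has two properties:

- **(P1)** Step $j$ is a Markov transition that leaves $\pi_{T_j}$ invariant.
- **(P2)** The final averages of the target observables are continuous in $\theta$.

Property (P1) does not require a step to approach equilibrium. It covers an idealized NPT ramp from 3000 to 300 K at any rate, followed by NPT and NVT holds. Supplementary Information S2 verifies both properties for Metropolis-corrected MD.

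Brackets $\langle\cdot\rangle$ denote the expectation in the final glass. All results also hold for an average over a fixed set of snapshots.

### 2.3 Form of the potential

#### 2.3.1 Local fields

Forces require a smooth version of $s_i$. We use two, which bracket it. Choose smooth functions $h^-\le\mathbf 1[r\le1.8]\le h^+$ that equal 1 below 1.7 Å and 0 above 1.9 Å, and set $n_i^\pm=\sum_{j\in O}h^\pm(r_{ij})$. Let $\chi_1$ rise smoothly from 0 to 1 on $[3,4]$, and let $\chi_2$ fall smoothly from 1 to 0 on $[4,5]$, both being constant elsewhere. Then

$$s_i^\pm=\chi_1(n_i^\pm)\,\chi_2(n_i^\mp)\qquad\text{satisfies}\qquad s_i^-\le s_i\le s_i^+ .\tag{3}$$

Indeed, $s_i^->0$ places the coordination number strictly between 3 and 5, and $s_i=1$ gives $n_i^-\le4\le n_i^+$. The three quantities coincide when no oxygen lies between 1.7 and 1.9 Å.

Let $w\ge0$ be a smooth radial kernel with unit integral, supported in the unit ball, and let $w_R(\mathbf r)=R^{-3}w(\mathbf r/R)$. For each species $Z$, define $\rho_Z(\mathbf r)=\sum_{i\in Z}w_R(\mathbf r-\mathbf r_i)$, including periodic images. With $\rho_f=\rho_B+\rho_{Si}$, the local composition and local properties are

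$$c=\frac{(\rho_B,\rho_{Na},\rho_{Ca})}{\rho_f},\qquad y_1=\frac1{v_0\rho_f},\qquad y_2=\frac1{\rho_f}\sum_{i\in B}s_i\,w_R(\mathbf r-\mathbf r_i).\tag{4}$$

Replacing $s_i$ by $s_i^\pm$ defines $y_2^\pm$, and we set $y_1^\pm=y_1$. Under the probability measure $d\nu=\rho_f\,d\mathbf r/N_f$ on the cell, every configuration satisfies

$$\int c\,d\nu=x,\qquad\int y_k\,d\nu=Y_k .\tag{5}$$

For the transferable potential, $\Omega$ is the set of configurations with $\rho_f>1/v_{\max}$ everywhere. This local, composition-independent rule excludes cavities on the scale $R$, as in the restricted ensembles used for metastable liquids [20]. On $\Omega$ we have $|y_k-g_k(x)|\le A$, where $A=\max(1,v_{\max}/v_0)$.

#### 2.3.2 Correction term

Choose smooth functions $\varphi_a\ge0$ on $\mathbb R^3$ with $\sum_a\varphi_a=1$ and $\varphi_a(x^b)=\delta_{ab}$. Let $L$ be a constant such that

$$|g_k(c)-g_k(c')|\le L|c-c'|,\qquad\sum_a|\varphi_a(c)-\varphi_a(c')|\le L|c-c'| .$$

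The adjustable parameters are $\theta_{ak}$, with $a=1,\dots,M$ and $k=1,2$. Writing $(t)_+=\max(t,0)$, define

$$\alpha_k(c)=\sum_a\varphi_a(c)(-\theta_{ak})_+,\qquad\beta_k(c)=\sum_a\varphi_a(c)(\theta_{ak})_+,\qquad\theta_k(c)=\beta_k(c)-\alpha_k(c).$$

With $e_k^\pm=y_k^\pm-g_k(c)$, the correction is

$$W=\int\rho_f\left[\kappa|c|^2+\psi_1+\psi_2\right]d\mathbf r,\tag{6}$$

$$\psi_k=\alpha_k(c)\,e_k^+-\beta_k(c)\,e_k^-+\frac\gamma2\left[(e_k^+-\eta)_+^2+(-e_k^--\eta)_+^2\right].\tag{7}$$

The $\kappa$ term opposes demixing. The linear terms act as a local pressure and a local energy for four-fold boron. The optional $\gamma$ term acts only outside a band of half-width $\eta$ around the target.

Outside $\Omega$, the integrand can be switched off smoothly as $\rho_f\to0$. The correction then has range at most $2R+4$ Å. Neither the overall composition nor the cell size is a parameter of $W$.

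## 3. Results

### 3.1 Energy of the quenched glass

Let $D(\cdot\|\cdot)$ denote relative entropy. For a probability distribution $\mu$ on $\Omega$, define its cost per former as

$$\Delta(\mu)=\frac1{N_f}\left[\mathbb E_\mu U_0-\inf U_0+T_0D(\mu\|\lambda)+\tfrac12n_KT_0\right].\tag{8}$$

This quantity involves neither $W$ nor the cooling schedule.

**Lemma 1.** *If $W$ is bounded below and (P1) holds, then for every $\mu$,*

$$\langle W\rangle\le\mathbb E_\mu W+N_f\,\Delta(\mu).\tag{9}$$

*The distribution of the glass also has the same null sets as that of the melt.*

*Proof.* Let $p_j$ be the distribution after step $j$ and $E_j$ its mean of $U+K$. Put $D_j=D(p_j\|\pi_{T_0})$ and $b_j=1/T_j-1/T_0$. We first prove the Clausius-type inequalities

$$D_j\le b_j(E_0-E_j),\qquad E_j\le E_0 .\tag{10}$$

They hold while $b_j=0$, since then $p_j=\pi_{T_0}$.

Suppose $b_j>0$ and Eq. (10) holds at step $j-1$. A Markov transition cannot increase the relative entropy to an invariant distribution [21], so $D(p_j\|\pi_{T_j})\le D(p_{j-1}\|\pi_{T_j})$. Since $\pi_{T_j}\propto e^{-b_j(U+K)}\pi_{T_0}$, this gives

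$$D_j+b_jE_j\le D_{j-1}+b_jE_{j-1}\le b_{j-1}(E_0-E_{j-1})+b_jE_{j-1}\le b_jE_0 .$$

The last step uses $b_{j-1}\le b_j$. Because $D_j\ge0$, both parts of Eq. (10) follow.

Now $K\ge0$ gives $\langle U\rangle\le E_0=\mathbb E_{\rm melt}U+n_KT_0/2$. By the Gibbs variational principle, the melt minimizes $\mathbb E_\mu U+T_0D(\mu\|\lambda)$. As $D\ge0$, it follows that $\mathbb E_{\rm melt}U\le\mathbb E_\mu U+T_0D(\mu\|\lambda)$. Combining these bounds with $\langle U_0\rangle\ge\inf U_0$ proves Eq. (9).

Finally, all $\pi_T$ have the same null sets. If $p_{j-1}$ shares them, so does $p_j$, because step $j$ maps $p_{j-1}$ to $p_j$ and $\pi_{T_j}$ to itself. ∎

We also need a standard consequence of Brouwer's fixed-point theorem [22].

**Lemma 2.** *Let $B_1,\dots,B_M$ be compact convex sets with $0$ in their interiors. Let $F=(F_1,\dots,F_M)$ be continuous on their product, with $\theta_a\cdot F_a(\theta)>0$ whenever $\theta_a\in\partial B_a$. Then $F$ has a zero.*

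*Proof.* Map each $\theta_a$ to the point of $B_a$ nearest to $\theta_a-F_a(\theta)$. This continuous map has a fixed point, at which $F_a\cdot(\xi-\theta_a)\ge0$ for all $\xi\in B_a$. Taking $\xi=0$ shows that $\theta_a\notin\partial B_a$. Hence $\xi-\theta_a$ can point in any direction, and $F_a=0$. ∎

### 3.2 Attainable properties at one composition

Fix a cell. Let $S=(S_1,\dots,S_m)$ be bounded continuous observables on $\Omega$, with no nontrivial linear combination constant. Let $\mathcal C$ be the convex hull of their values. In this section only, take $W=-N_f\,\theta\cdot S$.

**Theorem 1.** *For every admissible protocol, the set of glass averages $\{\langle S\rangle:\theta\in\mathbb R^m\}$ equals the interior of $\mathcal C$. Each target is attained with $|\theta|$ below a bound that does not depend on the cooling schedule.*

*Proof.* By Lemma 1, the glass gives positive probability to every nonempty open subset of $\Omega$. If $\langle S\rangle$ were on the boundary of $\mathcal C$, a supporting hyperplane would contain $S$ almost surely. By continuity it would contain all values of $S$, which is excluded.

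Conversely, let $s^*$ be an interior point. There are $\delta>0$ and finitely many configurations whose $S$-values have a convex hull containing the ball of radius $2\delta$ about $s^*$. Around the $l$th configuration, choose a neighborhood on which $U_0$ is bounded and $S$ differs from its central value by at most $\delta$. Let $\mu_l$ be $\lambda$ conditioned on that neighborhood, and put $\Delta'=\max_l\Delta(\mu_l)<\infty$.

For every $\theta$, some $l$ satisfies $\theta\cdot(\mathbb E_{\mu_l}S-s^*)\ge\delta|\theta|$. Equation (9) then gives

$$\theta\cdot(\langle S\rangle-s^*)\ge\delta|\theta|-\Delta'.$$

Lemma 2 on the ball of radius $2\Delta'/\delta$ yields $\langle S\rangle=s^*$. ∎

The interior of $\mathcal C$ is also the set attained at equilibrium [13]. Falling out of equilibrium thus changes the parameters required, but not the targets that can be reached.

### 3.3 Reference structures

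Transferability requires trial distributions whose cost stays bounded as the system grows. These serve only for comparison in Eq. (9) and are never simulated.

**Lemma 3.** *There are constants $\Delta$, $C_0$ and $n_0$, depending only on $U_0$, $T_0$, $w$, $X$, $v_0$, $v_{\max}$ and $\eta_0$, with the following property. Let $x\in X$, let $R,N_f\ge n_0$, and let*

$$y^*\in[\eta_0,\ v_{\max}/v_0-\eta_0]\times[0,\ x_B].$$

*Then there is a distribution $\mu$ on $\Omega$ with $\Delta(\mu)\le\Delta$. In its configurations, every boron is three- or four-fold and $s_i^\pm=s_i$. Moreover, at every point of the cell,*

$$|c-x|\le\varepsilon,\qquad|y_k-y_k^*|\le\varepsilon,\qquad\text{where }\ \varepsilon=C_0\left(R^{-1}+N_f^{-1}\right).\tag{11}$$

The construction is given in Supplementary Information S1.

### 3.4 Transferable potential

For a tolerance $0<\eta\le\eta_0$, set

$$H=\frac{7\Delta}\eta,\qquad0\le\gamma\le\gamma_*=\frac{108\Delta}{\eta^2},\qquad\kappa=\gamma L^2+\frac{H^2L^2(1+A)^2}\Delta .\tag{12}$$

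**Theorem 2.** *There is a constant $C_1$, independent of $\eta$, the system size and the cooling schedule, such that the following holds for Eqs. (6), (7) and (12) whenever $R,N_f\ge C_1/\eta$.*

*(a) Exact fit. For any admissible protocol and any cells of the training compositions, there is a single parameter set with all $|\theta_{ak}|\le H$ for which*

$$\langle Y_k\rangle=g_k(x^a)\qquad\text{for all }a=1,\dots,M\text{ and }k=1,2.$$

*This includes the case $\gamma=0$, in which the properties are not restrained.*

*(b) Uniform transferability. Let $\gamma=\gamma_*$ and let all $|\theta_{ak}|\le H$. For every composition $x\in X$ and every admissible protocol starting at $T_0$,*

$$\left\langle\big(Y_k-g_k(x)\big)^2\right\rangle^{1/2}\le2\eta,\qquad k=1,2.$$

*This applies both to the parameters from (a) and to $\theta=0$.*

The proof bounds $W$ from below in all configurations and from above in the reference structures, and then applies Lemma 1.

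#### 3.4.1 Lower bound

Fix a cell of composition $x$ and write $d=|c-x|$. By Eq. (5), $\int|c|^2d\nu=|x|^2+\int d^2d\nu$. Hence

$$\widetilde W:=\frac W{N_f}-\kappa|x|^2=\int\left[\kappa d^2+\psi_1+\psi_2\right]d\nu .\tag{13}$$

The subtracted term is constant during a simulation. The $\kappa$ term therefore penalizes deviations from the overall composition without containing that composition.

Put $e_k=y_k-g_k(c)$. Equation (3) gives $e_k^-\le e_k\le e_k^+$. Since $\alpha_k,\beta_k\ge0$,

$$\psi_k\ge-\theta_k(c)\,e_k+\frac\gamma2(|e_k|-\eta)_+^2,\tag{14}$$

with equality when all $s_i^\pm=s_i$.

We next replace $c$ by $x$. Put $\bar e_k=y_k-g_k(x)$, so that $|e_k-\bar e_k|\le Ld$ and $|\bar e_k|\le A$. Since $|\theta_k(c)|\le H$ and $|\theta_k(c)-\theta_k(x)|\le HLd$,

$$|\theta_k(c)e_k-\theta_k(x)\bar e_k|\le HL(1+A)\,d .$$

The inequality $(u-t)_+^2\ge u^2/2-t^2$, valid for $u,t\ge0$, gives

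$$(|e_k|-\eta)_+^2\ge\tfrac12(|\bar e_k|-\eta)_+^2-L^2d^2 .$$

After summing over $k$, the terms containing $d$ in Eq. (13) are at least

$$(\kappa-\gamma L^2)\,d^2-2HL(1+A)\,d\ \ge\ -\Delta ,$$

by the choice of $\kappa$. The remaining terms are convex in $y_k$. Jensen's inequality and Eq. (5) therefore give, throughout $\Omega$,

$$\widetilde W\ge-\theta(x)\cdot\big(Y-g(x)\big)+\frac\gamma4\sum_ku_k^2-\Delta,\qquad u_k=\big(|Y_k-g_k(x)|-\eta\big)_+ .\tag{15}$$

#### 3.4.2 Upper bound

Take any $y^*$ with $|y_k^*-g_k(x)|\le\eta/2$. By Eq. (2), Lemma 3 applies. In its configurations Eq. (14) is an equality, and

$$\big|e_k-(y_k^*-g_k(x))\big|\le(1+L)\varepsilon .$$

Choose $C_1\ge n_0$ large enough that

$$(1+L)\varepsilon\le\eta/2,\qquad\kappa\varepsilon^2+2H(1+L)\varepsilon+HL\eta\varepsilon\le\Delta .\tag{16}$$

This choice is independent of $\eta$, because $\eta\le1/2$, $\varepsilon\le2C_0\eta/C_1$, $H=7\Delta/\eta$ and $\kappa\le\text{const}\cdot\Delta/\eta^2$.

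The first condition makes the $\gamma$ term vanish. The second bounds the $\kappa$ term together with the error in the two linear terms. Thus, in the reference structures,

$$\widetilde W\le-\theta(x)\cdot\big(y^*-g(x)\big)+\Delta .\tag{17}$$

Inserting Eqs. (15) and (17) into Eq. (9) yields

$$\theta(x)\cdot\big(\langle Y\rangle-g(x)\big)\ \ge\ \theta(x)\cdot\big(y^*-g(x)\big)+\frac\gamma4\sum_k\langle u_k^2\rangle-3\Delta .\tag{18}$$

#### 3.4.3 Exact fit

At the training point $x^a$, we have $\theta(x^a)=\theta_a:=(\theta_{a1},\theta_{a2})$. Let $F_a(\theta)=\langle Y\rangle-g(x^a)$ be the residual of that glass, which may depend on all $2M$ parameters. Choosing $y_k^*=g_k(x^a)+(\eta/2)\operatorname{sgn}\theta_{ak}$ in Eq. (18) gives

$$\theta_a\cdot F_a(\theta)\ge\frac\eta2\big(|\theta_{a1}|+|\theta_{a2}|\big)-3\Delta .$$

On the boundary of the square $[-H,H]^2$, the right side is at least $\Delta/2>0$, whatever the other parameters are within their squares. By (P2) and Lemma 2, all residuals vanish at a common $\theta$. This proves (a).

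#### 3.4.4 Uniform transferability

Take $y^*=g(x)$ and define $t\ge0$ by $\sum_k\langle u_k^2\rangle=\eta^2t^2$. The left side of Eq. (18) is at most

$$H\sum_k\big(\eta+\langle u_k\rangle\big)\le7\Delta\,(2+\sqrt2\,t)\le14\Delta+10\Delta t .$$

With $\gamma=\gamma_*$, Eq. (18) implies $27t^2\le17+10t$, that is, $(27t+17)(t-1)\le0$. Hence $t\le1$. Since $|Y_k-g_k(x)|\le\eta+u_k$, its root mean square is at most $2\eta$. This proves (b). ∎

## 4. Discussion

### 4.1 Trade-off analysis

#### 4.1.1 Density versus B⁴ fraction

Chen et al. attribute this trade-off to the use of fixed charges and pair interactions [7]. Theorem 1 shows that, at a single composition, fixed charges and pairwise short-range forces do not impose it.

To see this, bound the volume away from zero and take as observables $N_fv_0/V$ and the mean B–O coordination computed with $h^+$. The bias is then a B–O pair term plus a term proportional to $N_f^2/V$, which has the form of a dispersion tail correction. Lemma 3 supplies structures with mean coordination 3 and 4 on either side of the target volume. The density and any mean coordination strictly between 3 and 4 can therefore be matched together.

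Smoothed pair histograms can be added as further observables, provided the combined target remains interior to $\mathcal C$. The bias is then still a pair potential with a tail term.

#### 4.1.2 Low-boron versus high-boron compositions

If the local fields were uniform and inside the band, and $s_i^\pm=s_i$, Eq. (6) would reduce to

$$W=\text{const}-\theta_1(x)\,V/v_0-\theta_2(x)\,N_4 .$$

Each glass thus receives its own pressure offset and its own four-fold boron energy from one set of constants. The difficulty is that a melt might lower its energy by separating into regions with more favorable $\theta(c)$. Equation (15) limits this gain to $\Delta$ per former, which is small enough for the fixed-point argument to succeed at all compositions at once. No weighting of compositions is needed.

### 4.2 Effectiveness and limitations

Table 2 compares Theorem 2 with the closest earlier potentials.

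| | Refs. [3,4] | Refs. [7,8] | Theorem 2 |
|---|---|---|---|
| Composition-independent parameters | No | Yes | Yes |
| Density and B⁴ at training points | Approximate | Approximate | Exact ensemble values |
| Error bound between training points | None | None | $2\eta$ in $Y_k$, relative to $g$ |
| Error bound at other rates and sizes | None | None | The same bound |
| Fitting needed | Yes | 400 parameter sets | None for (b); root finding for (a) |
| Tested by simulation | Yes | Yes | No |

Table 2. Comparison with earlier borosilicate potentials. The bound for the B⁴ fraction itself is $2\eta/x_B$.

These guarantees come with several limitations. The correction is a many-body term, so nothing here implies that the five-parameter family of Ref. [7] contains an exact fit. Part (a) confines a solution to a bounded box, but gives neither uniqueness nor the number of runs needed to find it. That solution may depend on the cooling rate and cell size, whereas the bound in (b) does not.

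The constants are conservative and have not been evaluated numerically. The range required by the proof may exceed the width of a 3000-atom cell. This is permitted, and the same range then serves for arbitrarily large cells. The melt is assumed to be equilibrated for every parameter set considered, and the time-step error of an uncorrected integrator is not covered.

Finally, density and B⁴ are inputs to the model. Between training points, agreement with experiment is only as good as the chosen function $g$. The $\kappa$ term opposes phase separation, and a narrow band with $\gamma>0$ also restricts thermal expansion and the temperature dependence of B⁴. Properties outside the fit, such as elastic moduli and structure factors, would need to be checked by simulation.

## Conclusions

We have shown that a finite-range potential with constant parameters can reproduce the density and B⁴ fraction of any finite series of soda-lime borosilicate glasses exactly, after a quench of any prescribed rate. The same potential can follow the target curves to any chosen tolerance across compositions, cooling rates and sufficiently large system sizes. The argument rests on one inequality that bounds the energy of the glass by that of its melt and uses no information about relaxation. The two trade-offs found in earlier optimizations are therefore limitations of the chosen functional form, and are not forced by constant parameters or by fast cooling.

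## Data availability

No data or code were generated.

# Supplementary Information

## S1. Construction of the reference structures

This section proves Lemma 3. The symbol $C$ denotes constants with the dependence allowed there. Since $X$ is compact, $N\le CN_f$.

**Distribution of formula units.** Draw $V$ uniformly from $[N_fv_0y_1^*,\ N_fv_0y_1^*+v_0]$. Fix $\ell_0\ge10$ with $\ell_0^3\ge10v_{\max}$. For $N_f\ge n_0$, divide the cell into $n$ equal cubes with side between $\ell_0$ and $3\ell_0$. Number them along a back-and-forth path, so that consecutive cubes share a face.

Mark $\lfloor N_fy_2^*/2\rfloor$ of the B₂O₃ units as four-fold and the rest as three-fold. There are now five kinds of neutral unit. For a kind with $m$ units in total, give cube $j$

$$m_j=\lfloor jm/n\rfloor-\lfloor(j-1)m/n\rfloor$$

of them. Each cube is neutral and contains at most a constant number $m_0$ of atoms. It contains at least $\ell_0^3/v_{\max}-5\ge5$ formers, and hence at least seven oxygens.

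**Atomic positions.** In each cube, place three balls of radius 0.5 Å at the vertices of a centered equilateral triangle of circumradius 2 Å. The first receives the four-fold borons and four oxygens. The second receives the three-fold borons and three oxygens. The third receives all other atoms.

Within each ball, fix $m_0$ small cages of volume $\omega$, separated by a positive distance. Place each atom uniformly in its own cage. Rotate the contents of each cube independently and uniformly about its center, and permute the labels within each species at random.

Distances within a ball are at most 1 Å, and distances between balls exceed 2.4 Å. Every boron therefore has its assigned coordination, and $s_i^\pm=s_i$. Also, $|Y_k-y_k^*|\le2/N_f$.

**Local fields.** Let $f$ be the periodized kernel $w_R$ centered at a given point, and let $f_j$ be its value at the center of cube $j$. Let $a_j$ be the supremum of $|\nabla f|$ over cube $j$ and its neighbors. The support of $w_R$ meets $O(R^3)$ cubes and $|\nabla w_R|\le CR^{-4}$, so $\sum_ja_j\le C/R$. This holds whether or not $R$ exceeds the cell width.

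Three errors are each bounded by $C\sum_ja_j$:

1. The error from moving every atom to the center of its cube.
2. The error from replacing $m_j$ by $m/n$. The partial sums of $m_j-m/n$ are smaller than 1 in magnitude and end at zero. Summation by parts thus bounds this error by $\sum_j|f_{j+1}-f_j|$.
3. The error from replacing $(m/n)\sum_jf_j$ by $(m/V)\int f=m/V$.

Hence $\rho_Z=N_Z/V+O(1/R)$ uniformly, and the same holds for the smoothed density of four-fold boron. Since $N_f/V$ is bounded above and away from zero, taking ratios proves Eq. (11). For large $n_0$, the margin $\eta_0$ ensures that the configurations lie in $\Omega$.

**Entropy.** Given $V$ and the rotations, the positional density is at most $(\omega^N\prod_ZN_Z!)^{-1}$. Averaging over rotations preserves this bound. With five species, $\prod_ZN_Z!\ge N!/5^N\ge(N/5e)^N$. Therefore

$$\frac{d\mu}{d\lambda}\le\frac{(N_fv_{\max})^{N+1}}{(N+1)\,v_0\,\omega^N\prod_ZN_Z!}\le\frac{v_{\max}}{v_0}\left(\frac{5e\,v_{\max}}\omega\right)^N,$$

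so $D(\mu\|\lambda)\le CN$.

**Energy.** Interatomic distances are bounded below, so the finite-range terms contribute at most $CN$.

The Ewald kernel $G$ satisfies $\nabla^2G=4\pi/V$ away from its singularities. Its average over a sphere of radius $t$ that encloses no singularity is thus its central value plus $2\pi t^2/(3V)$. After averaging over rotations, the charge in each cube is neutral, spherically symmetric and confined to radius 2.5 Å. It produces a constant potential outside that ball and its periodic images. Its mean interaction with any other neutral cube is therefore zero.

Within a cube, $G-1/r$ is bounded, as is the Ewald self term. The mean Coulomb energy is consequently at most $CN$.

Together with the stability of $U_0$ and $n_K\le4N$, these bounds give $\Delta(\mu)\le\Delta$ for a constant $\Delta$. ∎

## S2. An admissible form of molecular dynamics

Consider Metropolis-corrected velocity-Verlet steps, combined with partial momentum refreshment and Monte Carlo volume moves [23]. Proposals outside $\Omega$ are rejected. Each operation preserves $\pi_T$, which gives (P1).

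For (P2), assume that the energy and forces are continuous in $\theta$, as they are for Eq. (6). The melt density is then continuous in $\theta$ in the $L^1$ norm, by dominated convergence. Each operation is an $L^1$ contraction, so it suffices to check its continuity on a fixed density $p$.

Momentum refreshment does not involve $\theta$. A volume move has a fixed proposal and an acceptance probability continuous in $\theta$.

A Verlet step followed by momentum reversal is a measure-preserving involution $\Phi_\theta$, continuous in $\theta$ almost everywhere. For any integrable $q$, the function $q\circ\Phi_\theta$ is continuous in $L^1$. For continuous, compactly supported $q$, this follows from pointwise convergence and equality of norms. The general case follows by approximation.

In particular, $\mathbf 1_\Omega\circ\Phi_\theta$, and hence the acceptance probability $a_\theta$, is locally continuous in measure. The updated density

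$$(1-a_\theta)\,p+(a_\theta p)\circ\Phi_\theta$$

is therefore continuous in $L^1$. After finitely many steps, the mean of every bounded observable is continuous in $\theta$, including that of the sharply defined count $N_4$. This proves (P2). ∎
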